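\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bz}{\boldsymbol{z}}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Connected components of residueless strata via ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee classified the connected components of the strata of residueless meromorphic differentials of positive genus by navigating the boundary of the multi-scale compactification. We give an elementary proof based on a single move on directed ribbon graphs. The proof also corrects the statement: the genus one strata of types $(6,-3,-3)$ and $(9,-3,-3,-3)$ each have one more component than was recorded.
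\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns meromorphic differentials all of whose residues vanish. We give an elementary proof that, in positive genus and with a short list of exceptions, the components of their strata are determined by hyperellipticity, spin parity and rotation number.

Let $g,m,n\geq1$, and let $\mu=(a_1,\dots,a_m,-b_1,\dots,-b_n)$ have sum $2g-2$, with $a_i\geq1$ and $b_j\geq2$. We write $\cR_g(\mu)$ for the moduli space of residueless differentials with labeled zeroes of orders $a_i$ and labeled poles of orders $b_j$. (Marking regular points would not change the set of components.) If $\bz$ is the set of zeroes of the surface $S$, then $H^1(S,\bz;\mathbb C)$ gives local coordinates. Throughout, $a=\sum a_i$.

Without residue conditions, the components were found by Kontsevich and Zorich \cite{KZ} for holomorphic differentials and by Boissy \cite{Bo} for meromorphic ones. The residueless strata were classified by Lee \cite{Lee}, one stratum being completed by Lee and Tahar \cite{LT}. Lee and Wong \cite{LW} extended the method to general residue conditions. The proof in \cite{Lee} uses the multi-scale compactification, the principal boundary and Boissy's classification. We use none of these. Apart from period coordinates and the definitions of the invariants, our only input is Boissy's decomposition of a flat surface into half-planes.

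Several ideas are borrowed. Our diagrams are dual to Boissy's decomposition and extend the decorated trees of Gendron and Tahar \cite{GT}. Our move is a variant of the familiar chord slide, and our gluing is a combinatorial form of the surgeries of \cite{KZ}. In genus one, our cycles with pointers carry the same data as Lee's two-level differentials with prong-matchings; compare also the cell decomposition in \cite{LT}. The order of the cases, the insertions, transfers and phase shifts, and the aim of reaching imbalance at most $2r$ all have counterparts in \cite{Lee}. Everything we need is proved here.

The simplification has three sources. The move extends automatically from a subgraph to the whole graph, which replaces plumbing. One minimality argument (Proposition~\ref{reduce}) gives a normal form in genus one. Higher genus then follows from a count of indices (Proposition~\ref{handle}). Some case analysis remains in genus one, where the sporadic exceptions occur.

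\subsection{Main results}

A component is \emph{hyperelliptic} if each $(S,\omega)$ in it has an involution $\sigma$ with rational quotient and $\sigma^*\omega=-\omega$. A \emph{ramification profile} is an order-preserving involution of the zeroes and poles which is transitive on the zeroes and fixes at most $2g+2$ points, all of even order. Thus it exists only if $m\leq2$, and it fixes at most $2g+m$ poles.

Let $\alpha_i,\beta_i$ be simple closed curves forming a symplectic basis, and let $\Ind$ denote the winding number in the flat metric. If $g=1$, the \emph{rotation number} is the greatest common divisor of $\Ind\alpha_1$, $\Ind\beta_1$ and the entries of $\mu$. If all entries of $\mu$ are even, the \emph{spin parity} is $\sum(\Ind\alpha_i+1)(\Ind\beta_i+1)$ modulo $2$. Both are constant on components \cite{Bo,KZ}.

\begin{theorem}\label{mainhyper}
The hyperelliptic components of $\cR_g(\mu)$ correspond bijectively to its ramification profiles.
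\end{theorem}

\begin{theorem}\label{mainhigh}
Let $g\geq2$. If all entries of $\mu$ are even and $\mu\neq(4,-2),(2,2,-2)$, then $\cR_g(\mu)$ has two non-hyperelliptic components, distinguished by spin parity. Otherwise it has exactly one.
\end{theorem}

\begin{theorem}\label{mainone}
Let $r>0$ divide all entries of $\mu$. Then $\cR_1(\mu)$ has exactly one non-hyperelliptic component of rotation number $r$, with the following exceptions.
\begin{itemize}
\item There is none if $\mu$ is $(2n,-2^n)$ or $(n,n,-2^n)$.
\item There is none if $\mu$ is $(r,-r)$, $(2r,-2r)$, $(2r,-r,-r)$, $(r,r,-2r)$ or $(r,r,-r,-r)$.
\item There are two if $r=1$ and $\mu=(6,-3^2)$, or if $r=3$ and $\mu$ is $(9,-3^3)$ or $(12,-3^4)$.
\end{itemize}
\end{theorem}

These are the theorems of \cite{Lee} with four exceptions added. The two in genus two follow from \cite{Bo} and are listed in \cite{LW}. The exceptions $(6,-3^2)$ and $(9,-3^3)$ are missing from the statements in \cite{Lee,LT,LW}. Proposition~\ref{sign} confirms them by an algebraic computation independent of our method.

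\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{s:diag} introduces diagrams and slides.
\item Section~\ref{s:state} describes the slides in genus one with one zero.
\item Section~\ref{s:hyp} proves Theorem~\ref{mainhyper}.
\item Section~\ref{s:rem} finds removable edges, which allow us to merge zeroes.
\item Sections~\ref{s:one} and~\ref{s:many} prove Theorem~\ref{mainone}.
\item Section~\ref{s:high} proves Theorem~\ref{mainhigh}.
\end{itemize}

\section{Flat surfaces and their diagrams}\label{s:diag}

\subsection{Diagrams}

\begin{definition}
A \emph{diagram} is a strongly connected directed ribbon graph with labeled vertices and faces, and with the following structure. Each vertex has an \emph{order} $b\geq2$ and carries $2b-2$ extra half-edges, called \emph{rays}. The sectors between the rays are alternately outgoing and incoming. Each edge runs from an outgoing sector to an incoming one.
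\end{definition}

The ends of the edges cut the sectors into \emph{corners}. Walking around a face, we reach the next corner by a \emph{step}, which passes a ray or runs along an edge. Outgoing and incoming corners alternate. A face with $2k+2$ corners has \emph{order} $k$. Auxiliary diagrams may have faces of order zero, which represent marked points.

Let $\zeta$ assign to each edge a complex number with positive real part. For each outgoing (incoming) sector, take the part of $\mathbb C$ above (below) a broken line made of a horizontal half-line, the vectors $\zeta_e$ of the edges in that sector, and another horizontal half-line. Glue these domains along the rays and edges. In the resulting flat surface, vertices become poles and faces become zeroes of the same orders, and each edge is dual to a saddle connection. The residues vanish exactly when $\zeta$ is a \emph{circulation}, meaning that inflow equals outflow at every vertex. Circulations are the period coordinates.

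Boissy \cite[Section~3.3]{Bo} showed that this construction, applied to connected directed graphs, yields every flat surface which has poles, none of them simple, and has no vertical saddle connection. A connected directed graph has a positive circulation exactly when it is strongly connected, and the admissible circulations form a convex set. Hence \emph{each diagram determines a component of a residueless stratum, and every component arises in this way.}

\subsection{Slides}

Let $L$ be a union of directed cycles of a diagram $\Gamma$, possibly empty. Regard it as a subgraph containing all vertices and rays. The \emph{slide along $L$} moves the ends of all other edges to the next corner of $L$, keeping their order, and reverses these edges. Call the result $\Gamma'$.

The $k$-th corner of $\Gamma$ inside a corner of $L$ corresponds to the $k$-th corner of $\Gamma'$ inside the next one. This bijection respects steps, so it identifies the faces.

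\begin{lemma}\label{slide}
$\Gamma'$ is a diagram, and it determines the same component as $\Gamma$.
\end{lemma}

\begin{proof}
The components of $L$ are strongly connected, and after they are contracted $\Gamma'$ is the reverse of $\Gamma$. So $\Gamma'$ is strongly connected.

Choose real circulations $\zeta^0\geq0$ with support $L$ and $\zeta^1>0$. Follow $\zeta^0+e^{\pm i\theta}\zeta^1$ for $0\leq\theta\leq\pi/2$. The broken lines stay embedded, so this is a path in the stratum. At its end, the edges outside $L$ that meet a given corner of $L$ form a vertical segment.

Cutting along all vertical separatrices leaves a vertical strip for each edge of $L$ and a vertical half-plane for each ray. For the right choice of sign, the segment of each corner lies on the boundary of the piece belonging to the following step. The saddle connection or half-line crossing that piece is drawn from one endpoint of the segment. Draw it from the other endpoint instead. This presents the same surface by $\Gamma'$, with vertical vectors on the edges outside $L$. Now move linearly to a positive circulation of $\Gamma'$.
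\end{proof}

Write $\sim$ for the equivalence relation generated by slides. We prove all uniqueness statements for its \emph{classes}, which is enough by Lemma~\ref{slide}.

\subsection{Gluing and ears}

A \emph{subdiagram} is a strongly connected subgraph together with the rays at its vertices. The winding number of a curve that follows a subdiagram, avoiding the poles, is determined by the rays it crosses. So it is the same in the subdiagram as in the whole diagram.

Suppose that $X$ has a face of order $k$ and $Y$ has a vertex $v$ of order $k+2$. Matching the corners of that face with the sectors of $v$, we substitute $X$ for $v$ and obtain a diagram $Y\circ X$. This operation is associative.

\begin{lemma}\label{lift}
If $X\subset\Gamma$ is a subdiagram and $X\sim X'$, then $\Gamma$ is equivalent to a diagram obtained by attaching the rest of $\Gamma$, possibly reversed, to the corresponding corners of $X'$. The class of $Y\circ X$ depends only on the classes of $X$ and $Y$.
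\end{lemma}

\begin{proof}
The slide of $X$ along $L$ is induced by the slide of $\Gamma$ along $L$. The slide of $Y$ along $L$ is induced by the slide of $Y\circ X$ along $L\cup X$. The possible matchings differ by slides along $X$, and reversing $Y$ is the slide along the empty set.
\end{proof}

We will use this lemma without comment. An \emph{ear} of $\Gamma$ is a directed path $E$, possibly closed, whose interior vertices are bivalent and whose deletion leaves a diagram $\Gamma_1$. We write $\Gamma=\Gamma_1+E$. Every diagram with an edge has an ear, namely the complement of a maximal proper subdiagram. \emph{Sliding $E$} means sliding along $\Gamma_1$. An ear either \emph{splits} a face of $\Gamma_1$, or \emph{joins} two faces and raises the genus. An edge is \emph{removable} if it is an ear.

The following two observations are immediate.
\begin{itemize}
\item[(E1)] Let $E'$ be an ear of $\Gamma_1$. If no end of $E$ is at an interior vertex of $E'$, then $E'$ is an ear of $\Gamma_1+E$. If exactly one end is, then the part of $E'$ before that vertex (if $E$ arrives there) or after it (if $E$ departs) is an ear.
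\item[(E2)] A nonempty proper interval of corners of a face is not invariant under a nontrivial rotation. So two distinct corners can be rotated together until exactly one lies in the interval.
\end{itemize}

\begin{lemma}\label{split}
A diagram with at least two faces is equivalent to one with a splitting ear.
\end{lemma}

\begin{proof}
Color the faces with two colors, using both. We find an ear between faces of different colors, by induction on the number of edges. Write $\Gamma=\Gamma_1+E$. If $E$ does not work, the coloring descends to $\Gamma_1$, and we may assume that $\Gamma_1$ has such an ear $E'$. Slide $E$ until one of its ends is off the interior of $E'$, and apply (E1).
\end{proof}

In particular, delete an ear and then a splitting ear from a one-face diagram of genus $g\geq2$. This shows that it is equivalent to $Y\circ X$, where $X$ and $Y$ have one face and genera $g-1$ and $1$. Here $v$ has order at least $4$.

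\subsection{Symmetric diagrams}

A diagram is \emph{symmetric} if it has an orientation-preserving involution $\sigma$ which exchanges outgoing and incoming sectors and satisfies $\zeta_{\sigma e}=\zeta_e$ for every circulation. Otherwise it is \emph{asymmetric}.

\begin{lemma}\label{sym}
A diagram of positive genus is symmetric if and only if its component is hyperelliptic. In that case $\sigma$ induces a ramification profile, which depends only on the component.
\end{lemma}

\begin{proof}
Consider involutions of $S$ that negate $\omega$ and act by $-1$ on $H_1(S,\bz)$. Such an involution has rational quotient and is transitive on $\bz$, so it gives a profile. It is unique, by the Lefschetz formula applied to the product of two of them. Its existence is a closed condition, and it is open because all period coordinates are anti-invariant.

A symmetry of the diagram gives such an involution. Conversely, in a hyperelliptic component choose $\zeta$ so that integration is injective on $H_1(S,\bz;\mathbb Z)$. The hyperelliptic involution then acts by $-1$. It preserves the vertical separatrices, so it is a symmetry of the diagram.
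\end{proof}

A subdiagram with an edge is the support of a circulation. In a symmetric diagram it is therefore invariant, and we obtain the following.
\begin{itemize}
\item[(S1)] If $\Gamma_1$ has an edge, then $\Gamma_1+E$ is symmetric if and only if $\Gamma_1$ is symmetric, $\sigma$ exchanges the corners at the ends of $E$, and $E$ is \emph{palindromic}, that is, invariant under a half-turn.
\item[(S2)] If $X$ has one face and positive genus, then $Y\circ X$ is symmetric if and only if $X$ is symmetric and $Y$ has a symmetry fixing $v$.
\end{itemize}
For the ``if'' parts, the involutions fit together, and $\zeta-\sigma\zeta$ is an anti-invariant circulation on $\Gamma_1$ or $X$, hence zero.

\section{Genus one diagrams with one face}\label{s:state}

\subsection{States}

A one-face diagram of genus one is a subdivided theta graph or figure eight. Its three or two branches are its \emph{arms}. Wherever $k$ rays lie between consecutive ends of edges, draw $\lfloor k/2\rfloor$ \emph{legs}. Then forget the rays and the directions. We call the result a \emph{state}. A vertex of order $b$ has $b-2$ legs.

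A vertex on an oriented cycle, or inside an oriented arm, is called a \emph{bead}. It has \emph{shape} $(C,D)$ if it has $C-1$ legs on the left and $D-1$ on the right, so $C+D=b$. The \emph{indices} of an oriented cycle $Z$ are $Q_1=\sum C_i$ and $Q_2=\sum D_i$. Its \emph{imbalance} is $|Q_1-Q_2|$, and we put $q=\gcd(Q_1,Q_2)$.

Take an edge of $Z$ as origin. The two sides of $Z$ are circles of lengths $Q_1$ and $Q_2$, with the edges and legs at the integer points. The complement of $Z$ is an arm $W$, which we orient from the left side to the right side. Its ends are the \emph{pointers}. They lie at half-integers $u\in(0,Q_1)$ and $v\in(0,Q_2)$.

If $Z$ is directed, each half-integer stands for two corners. Successive slides of $W$ alternately reverse $W$ without changing the state, and \emph{advance} it:
\[(u,v)\longmapsto(u+1,v-1).\]
All strongly connected orientations are related by reversing ears. So a state determines a class, and \emph{any arm may be advanced along the complementary cycle}, in either sense. Two positions of $W$ are related by advances exactly when they have the same \emph{phase} $s=u+v \bmod q$. Moving the origin past a bead changes $s$ by the order of that bead.

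In any one-face diagram, the two passages along an edge are separated by $2Q$ and $2Q'$ steps, where $Q+Q'=a$. We call $Q,Q'$ the \emph{indices} of the edge and $|Q-Q'|$ its \emph{imbalance}. Up to sign, they are the winding numbers of the two push-offs of the dual saddle connection.

Let $w$ be the sum of the $C_i$ over the beads of $W$. Counting steps shows that the successive edges of $W$ have an index equal to $Q_1$ plus the orders of the preceding beads, and that
\begin{equation}\label{origin}
\text{the origin has an index equal to } u+v+w.
\end{equation}
With $d=\gcd(b_j)$, the rotation number is therefore
\begin{equation}\label{rot}
r=\gcd(d,Q_1,s+w).
\end{equation}

\subsection{Insertions and transfers}

In each advance, each pointer crosses an edge or a leg. The crossing is \emph{mixed} if one pointer crosses an edge and the other a leg.

\begin{lemma}\label{moves}
The following operations preserve the class.
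\begin{enumerate}
\item \emph{Left insertion.} Suppose that the left pointer crosses an edge as the right pointer crosses a leg. Insert the first bead $x$ of $W$ into that edge with shape $(b_x-1,1)$, and move the leg to the left side of its bead. The left pointer now lies in $x$ after $C_x-1$ legs, where $C_x$ refers to the old shape. The right pointer lies where the leg was. This adds $b_x$ to $Q_1$ and preserves $Q_2$. \emph{Right insertion} of the last bead is analogous.
\item \emph{Double insertion.} Suppose that both pointers cross edges and $W$ has at least two beads. Insert its first and last beads $x,x'$ into these edges with shapes $(b_x-1,1)$ and $(1,b_{x'}-1)$. The pointers now lie in $x$ and $x'$, and the indices increase by $b_x$ and $b_{x'}$. If the two edges coincide, $x$ and $x'$ may be inserted in either order.
\item \emph{Transfer.} Suppose that the left and right pointers lie in beads $i\neq j$, with $D_i,C_j\geq2$. Increase $C_i$ by one and decrease $C_j$ by one. This preserves $W$ and the indices.
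\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the arc of $Z$ running forward from the left pointer to the right pointer. It is an arm. For (1) and (2), stop just before the crossing, and advance $A$ so that its initial end passes the first edge of $W$. Its final end passes a right leg in (1), and the last edge of $W$ in (2). If the edges in (2) coincide, stopping just after the crossing and using the backward arc gives the other order. For (3), advance $A$ in the opposite sense. Its ends pass a right leg of $i$ and a left leg of $j$.
\end{proof}

A left insertion can be undone whenever the left pointer lies in a bead with $D=1$ and the right pointer lies in another bead with $C\geq2$. If instead $C=1$ and there is a third bead, a double insertion can be undone.

Call $Z$ \emph{mixed} if a mixed crossing occurs as $W$ advances. Otherwise the two pointers read the same sequence of edges and legs, so $Z$ has a symmetry exchanging them, which we call a \emph{reflection}. Thus the state is symmetric exactly when $Z$ is not mixed and $W$ is palindromic.

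If $Z$ has $t$ beads, the pointers cross edges with frequencies $t/Q_1$ and $t/Q_2$. Hence \emph{we can always insert on the side of smaller index, and on either side if $Z$ is balanced and mixed.}

A cycle is \emph{spanning} if it contains every vertex. It is \emph{long} if it is spanning and unbalanced, or if it omits exactly one vertex $p$ and has indices $a/2-b_p$ and $a/2$.

\begin{lemma}\label{long}
Every asymmetric class contains a state with a spanning cycle and a state with a long cycle.
\end{lemma}

\begin{proof}
If $n=1$, both loops are spanning, and the state is symmetric if both are balanced. Let $n\geq2$. Some cycle is mixed, for otherwise every arm is palindromic and the state is symmetric.

Just before or after a mixed crossing, the advancing arm is separated from another arm by no leg at one end and by a leg at the other. This is incompatible with a reflection of any cycle, so all cycles of these two states are mixed. One of these cycles is not spanning. Indeed, either there is a bivalent vertex, or $n=2$ and one of the two states is a figure eight.

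Starting from that cycle, insert one bead at a time. An insertion is itself a mixed crossing of the arm $A$, so the cycle remains mixed, and eventually it is spanning. If it is then balanced, the preceding cycle was long.
\end{proof}

\section{Hyperelliptic components}\label{s:hyp}

The involution of a symmetric diagram has $2g+m$ fixed points other than zeroes. We call them \emph{slots}. Each is a vertex or the midpoint of an edge, and each ear contains exactly one. A diagram is \emph{full} if it is symmetric and all its slots are vertices.

\begin{lemma}\label{slot}
Let $\Gamma$ be symmetric of positive genus. If it is not full, it is equivalent to a diagram with a removable edge. If it is full and $p$ is a fixed vertex, it is equivalent to a diagram with an ear whose only interior vertex is $p$.
\end{lemma}

\begin{proof}
If $g=m=1$, take a cycle through the slot in question and advance the pointers to the beads adjacent to the slot. Otherwise write $\Gamma=\Gamma_1+E$. If $\Gamma_1$ contains the slot, apply induction to $\Gamma_1$, and slide the two ends of $E$ off the resulting ear. If it does not, first do this with a slot of $\Gamma_1$, and start again with the new ear as $E$.
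\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainhyper}]
Given a profile, form a symmetric cycle from all exchanged pairs of poles and as many fixed poles as possible, up to two. Add $2g+m-2$ ears as in (S1), each carrying at most one of the remaining fixed poles. They alternately join and split faces. This realizes the profile.

For uniqueness, choose the ear $E$ as in Lemma~\ref{slot}. The profile of $\Gamma$ determines $E$ and the profile of $\Gamma_1$. All attachments of $E$ at corners exchanged by $\sigma$ are related by slides. If $E$ splits, sliding it halfway around exchanges the labels of the two faces. So the class of $\Gamma_1$ determines that of $\Gamma$, and induction reduces us to $g=m=1$.

Now $\Gamma_1$ is a cycle with two prescribed slots, and the exchanged pairs lie along it. The pointers visit each pair simultaneously, so transfers give it any symmetric pair of shapes. Undoing a double insertion then takes the pair off the cycle, unless it is the whole cycle. We can reinsert it into any two edges exchanged by $\sigma$, or into a fixed edge, either way round. These operations connect all possibilities.
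\end{proof}

\section{Multiplicity one saddle connections}\label{s:rem}

Removable edges play the role of the multiplicity one saddle connections of \cite{Lee}.

\begin{lemma}\label{cut}
Let $\Gamma_1$ be full, with an ear $(e_1,p,e_2)$. Let $E$ be an ear attached at two corners not exchanged by $\sigma$. After sliding $E$, one of $e_1,e_2$ is removable in $\Gamma_1+E$, and it splits if $E$ does.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_1$ has two faces, and identify them by $\sigma$. By (E2) we can put exactly one end of $E$ at $p$, and (E1) applies.

Suppose that $\Gamma_1$ has one face, with $2H$ corners. Here $H$ is odd, and the ends of $E$ are at an odd distance $\delta\leq H-2$. Put $b=b_p$. Number the corners so that those at $p$ are $0,\dots,b-1$ and $H,\dots,H+b-1$, the even ones being incoming. The face passes $e_1$ just before corners $0$ and $H+b$, and passes $e_2$ just before $b$ and $H$.

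If $\delta<b$, put the ends of $E$ at $-1$ and $\delta-1$. Then $e_1$ is removable, and $E$ separates its two sides. If $\delta>b$, put the ends at $1$ and $\delta+1$. Then the same holds for $e_2$.
\end{proof}

\begin{proposition}\label{rem}
A diagram of positive genus that is not full is equivalent to one with a removable edge, which splits if $m\geq2$.
\end{proposition}

\begin{proof}
For $g=m=1$, use Lemmas~\ref{long} and~\ref{slot}. Otherwise write $\Gamma=\Gamma_1+E$, with $E$ splitting if $m\geq2$.

If $\Gamma_1$ is not full, induction gives an edge $e$ of $\Gamma_1$, which stays removable in $\Gamma$. It splits if $m\geq3$. If $m=2$, use (E2) to slide $E$ until it separates the two sides of $e$.

If $\Gamma_1$ is full, give it an ear $E'=(e_1,p,e_2)$. Lemma~\ref{cut} applies unless $\sigma$ exchanges the ends of $E$. In that case slide both ends off $p$, and start again with $E'$ in place of $E$. The same obstruction cannot recur: since $E'$ is palindromic, it would make $\Gamma$ full.
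\end{proof}

Let $X$ have one face, of order $a$. Write $X^\mu$ for a diagram obtained from $X$ by adding $m-1$ splitting edges so that the faces have orders $a_1,\dots,a_m$.

\begin{corollary}\label{merge}
The class of $X^\mu$ depends only on $\mu$ and the class of $X$. Every diagram of $\cR_g(\mu)$ that is not full is equivalent to some $X^\mu$.
\end{corollary}

\begin{proof}
Adding one splitting edge is gluing with a loop whose shape is determined by the orders. So, by induction on $m$, it suffices to make the last edge separate faces $1$ and $2$. If the last edge $e$ does not, then by induction we may assume that the previous edge $e'$ separates the faces containing them. Slide $e$ until $e'$ borders faces $1$ and $2$, and regard $e'$ as the last edge.

For the second claim, apply Proposition~\ref{rem} repeatedly. The process can stop early only when three faces, of orders $k_1,k_2,k_1+k_2$, merge to give a full diagram. Lemma~\ref{cut} then lets us merge the third face with one of the others instead. The two resulting orders differ, so that diagram is not full.
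\end{proof}

\section{Genus one single-zero strata}\label{s:one}

Here $a=\sum b_j$, and we fix a divisor $r$ of $d=\gcd(b_j)$.

\subsection{Existence}

\begin{lemma}\label{exist}
There is no asymmetric state of rotation number $r$ if all $b_j=2$ or if $a\leq2r$. In all other cases there is one. It can be chosen with an unbalanced spanning cycle, unless
\begin{equation}\label{two}
\mu=(12,-3^4),\ r=3,\qquad\text{or}\qquad\mu=(2n+2,-4,-2^{n-1}),\ n\geq3\text{ odd},\ r=2.
\end{equation}
\end{lemma}

\begin{proof}
Indices of cycles are positive multiples of $r$. So in the first two cases no cycle is unbalanced, and Lemma~\ref{long} applies.

Otherwise choose $K\in\{r,2r\}$ with $2r\mid a-K$. A spanning cycle of imbalance $K$ exists if there are at least $K$ legs, that is, if $a-2n\geq K$. With phase $0$ it has rotation number $r$. For $r\leq2$, parity shows that the inequality fails only in the second case of \eqref{two}. For $r\geq3$, the bound $n\leq a/r$ leaves only the first. In these two cases, omit a smallest vertex and take indices $(3,6)$ or $(n-1,n+1)$, with phase $-w$.
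\end{proof}

\subsection{Standard states}

\begin{lemma}\label{absorb}
Let $V$ be a nonempty subpath of an arm $W$, and let $M$ be the largest imbalance of an edge of $V$. Suppose that the other edges of $W$ have imbalance at least $M$. Then insertions shorten $W$ to $V$, preserving the indices of the edges of $V$ and the shapes of its beads.

The only possible exception is that an edge outside $V$ has imbalance $M$, and the state becomes symmetric when the beads between the two edges of imbalance $M$ are erased. This cannot happen if some cycle of the state has imbalance at least $M$.
\end{lemma}

\begin{proof}
The signed imbalances $J_0<\dots<J_k$ of the edges of $W$ increase by $2b$ across a bead of order $b$, and $J_0+J_k=2(Q_1-Q_2)$. An insertion deletes an end edge and preserves the indices of the others.

Suppose that $W\neq V$. If $Q_1\neq Q_2$, insertion on the smaller side deletes the more unbalanced end edge, which is outside $V$. If $Z$ is balanced and mixed, we can delete either end edge. If $Z$ is not mixed, we can delete both, provided both are outside $V$.

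So we are stuck only if $Z$ is not mixed and exactly one end edge lies in $V$. Both end edges then have imbalance $M$, and the remaining beads have total order $M$. None of our moves involved these beads. With them erased, the same moves lead to a symmetric state, so the original state with them erased is symmetric and its cycles are balanced. Restoring the beads creates imbalance less than $M$.
\end{proof}

Put $I=\gcd(d,2r)$, so that $I$ is $r$ or $2r$.

\begin{definition}
A state of rotation number $r$ with a cycle $Z$ is \emph{standard} if $Q_2-Q_1=I$ and the following holds. If $a/r$ is odd, or if $I=2r$ and $4r\mid a$, then $Z$ is spanning. Otherwise $Z$ omits exactly one vertex $p$, whose order is least subject to $b_p/I$ being odd.
\end{definition}

In all cases $q=r$.

\begin{proposition}\label{reduce}
An asymmetric class of rotation number $r$ contains a spanning cycle of imbalance $0$, $r$ or $2r$. If $n=1$, there is at most one such class. If $n\geq2$, the class contains a standard state, and the vertex $p$ may be prescribed when $b_p>I$.
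\end{proposition}

\begin{proof}
Choose a long cycle $Z$ in the class with least imbalance $K=Q_2-Q_1$. Take any edge $e$ of $Z$ as origin. By \eqref{origin} its signed imbalance is $J=2(u+v+w)-a$. As $W$ advances, $u+v$ takes every value of its class modulo $q$ in $[1,Q_1+Q_2-1]$. So $J$ stays in one class modulo $2q$, and takes every value of that class with $|J|\leq2Q_1$.

No value satisfies $0<|J|<K$. Otherwise, on the arm containing $e$, let $V$ be an edge of least imbalance, together with its less unbalanced neighbor if that imbalance is zero. Then $0<M\leq|J|$, and Lemma~\ref{absorb} gives a long cycle of imbalance $M$ or $M/2$. This contradicts minimality.

Since $q\mid K$, either the values of $J$ are odd multiples of $q=K$, or they are multiples of $2q$ and $K\in\{q,2q\}$. In both cases $K$ divides $2q$ and $J$. Moving the origin shows that $K\mid2b_i$ for the beads of $Z$, and an omitted vertex has order $K$. Also $K\mid a$, because $a$ is $2Q_1+K$ or $2Q_2$. By \eqref{rot}, $K\mid2r$. Hence $K\in\{r,2r\}$.

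If $n=1$, the parity of $a/r$ determines $K$. Since $q\mid2r$, the condition $\gcd(q,s)=r$ determines the phase, and we are done. Let $n\geq2$. If $K=r$, the state is standard, and inserting the omitted vertex, if any, gives a balanced spanning cycle.

Let $K=2r$, so that $a/r$ is even. If $Z$ omits a vertex, some edge attains $|J|=2r$. Otherwise $q=2r$, and $4r$ divides $a$ and every $J$, which contradicts \eqref{rot}. Applying Lemma~\ref{absorb} as before, we may assume by minimality that $Z$ is spanning.

If $Z$ is not standard, choose $p$ as in the definition, and put the origin just after $p$. The numbers $(a-b_p\pm I)/2$ are positive multiples of $r$. If $I=r$, one of them is congruent to $s$, since $q\mid2r$. If $I=2r$, both are: here $q=2r$, and they and $s$ are odd multiples of $r$. Give $u+v$ such a value, with both pointers off $p$.

The two edges at $p$ now have imbalances $b_p-I$ and $b_p+I$. Take them as $V$. As $I$ divides all orders, Lemma~\ref{absorb} applies and gives a standard state. Its exceptional case requires $b_p=I=2r$, and requires the neighbor $x$ of $p$ across the balanced edge to satisfy
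\[b_x=2r,\qquad (D_p-C_p)+(D_x-C_x)=2r.\]
We are free to choose $p$ among the beads of order $2r$, and to choose the side of the balanced edge. If all choices fail, all beads have order $2r$, and summing over the edges of $Z$ gives $4r=2rn$. But $n=a/2r$ is odd.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
There is at most one asymmetric class of rotation number $r$, except that there are at most two in the last three cases of Theorem~\ref{mainone}.
\end{proposition}

\begin{proof}
We may assume that $n\geq2$ and compare standard states. Let $c=C_p$, or $c=0$ if $Z$ is spanning. The phase is $-c$ modulo $r$. So a standard state is determined, up to advances, by $p$, $c$, the cyclic arrangement of the beads of $Z$, and their shapes. We vary these in turn.

Let $Z$ have $t$ beads and $\ell$ legs, of which $\ell_1=(\ell-I)/2$ are on the left and $\ell_2=(\ell+I)/2$ on the right. Let $y$ be a bead of largest order, so $b_y\geq3$. Call $Z$ \emph{uniform} if all its beads have order $r$. Then $I=r\geq3$, the number $t\geq3$ is odd, and $b_p=r$ if $p$ exists.

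\smallskip
\emph{Step 1. The shapes do not matter, provided $c\equiv0,\pm1\pmod r$ when $Z$ is uniform.}

Consider two choices of shapes that differ by raising $C_i$ and lowering $C_j$. A transfer links them if the pointers visit $(i,j)$ in the first or $(j,i)$ in the second. These conditions ask that the class of $s$ meet an interval of $C_i+D_j-1$ or of $D_i+C_j-3$ integers. One of them holds if $b_i+b_j-4\geq2r-1$. If $Z$ is not uniform, this is so whenever $y\in\{i,j\}$, and these links connect all choices.

Let $Z$ be uniform. If $j$ follows $i$, the intervals are $(-C_i,D_j)$ and $(1-D_i,C_j-1)$. Together they contain $0$, and also $\pm1$ if $r\geq4$. If $r=3$ and $s\equiv\pm1$, let one bead $k$ lie between $i$ and $j$. The conditions become $s\equiv D_k$ and $s\equiv C_k$, and one holds. These links suffice because $t$ is odd.

\smallskip
\emph{Step 2. If $p$ exists and $b_y\geq4$, then $c$ can be changed at will, keeping the arrangement.}

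First give $y$ the largest possible number $k=\min(b_y-2,\ell_2)$ of right legs. If $Z$ is not uniform, use Step 1.

If $Z$ is uniform, take $y$ with $C_y$ least, and suppose that $C_y\geq2$. While the right pointer visits $y$, the left pointer misses only runs of $C_y$ positions. So it meets at least one of any two consecutive beads. If all the other beads it meets had $D=1$, then $Q_1\geq(t-1)(r+1)/2$, whereas $Q_1=(t-1)r/2$. So a transfer lowers $C_y$, and we reach $C_y=1$.

Put the origin just before $y$. Suppose that there is a left edge at $u$ with $u+v\equiv-c$ for some $v\in[2,k]$. Insert $p$ into that edge using the leg at $v$. In the state with $c+1$ in place of $c$, insert it using the leg at $v-1$. The results differ by one advance, so $c$ and $c+1$ are linked.

If $k=b_y-2$, both $u=0$ and $u=1$ are edges, so $u+v$ covers $[2,b_y-1]$. This gives all residues if $b_y>r$, and all $c\in[1,r-2]$ if $b_y=r$. If $k<b_y-2$, then $k<\ell=2k-I$. Hence $k>r$, and $u=0$ gives all residues.

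\smallskip
\emph{Step 3. The arrangement does not matter, unless $Z$ is uniform with $t=r=3$.}

Assume that $t\geq3$. By Step 2, we may take $c\in\{0,1\}$ if $b_y\geq4$. Then Step 1 applies.

Let $x\neq y$ be a bead with $b_x>I$ if $I\geq2$, or with $b_x<b_y$ if $I=1$. We claim that $x$ can be moved anywhere. Form a cycle from the other beads, in the given arrangement, with indices $(Q_1,Q_2-b_x)$. This is possible because $\ell_2>\ell/2\geq b_x-2$. Put $x$ at the end of the arm, and choose the phase to give rotation number $r$.

This cycle has $\ell_1+1$ left legs. Both $\ell_1+1$ and $b_y-2$ are at least $b_x-I$, so we can put $b_x-I$ left legs on $y$. The greatest common divisor of the indices divides $b_x-I$. Hence every right edge is crossed together with a left leg, and $x$ can be inserted into any edge. This proves the claim.

The remaining beads other than $y$ have a common order $b$, equal to $I$ if $I\geq2$ and to $b_y$ if $I=1$. It suffices to transpose two adjacent ones $x,x'$. Form a cycle from the other $t-2$ beads with indices $(Q_1-b,Q_2-b)$. Let both pointers cross the edge where $x,x'$ belong, and put $x,x'$ at the two ends of the arm. Double insertion gives both arrangements. This construction needs at least $I$ legs on the $t-2$ beads, and it needs $r\mid C_x+c+C_{x'}$.

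There are enough legs if $I=1$, by parity, and if $b_y\geq2I\geq4$. If all beads have order $I$, there are $(t-2)(I-2)$ legs, which is enough unless $t=3$ and $Z$ is uniform. In that case, for $r\geq4$, take the cycle with shapes $(r-1,1),(1,r-1)$ and phase $2$. Both right edges are crossed together with left legs. Put the third bead $x$ at the end of the arm, with $C_x=r-2-c$. Right insertion gives both arrangements.

The divisibility can be arranged unless $r=b=2$ and $c$ is odd. By Step 2, we may then assume that $b_p=2$. Move the larger beads so that the beads $x_1,\dots,x_k$ of order two directly follow $y$. For $2i\leq k$, consider the spanning cycle
\[y,\ x_1,\dots,x_{2i},\ p,\ x_{2i+1},\dots\]
in which every bead has $C=D$ and both pointers cross the edge $x_ix_{i+1}$ together. By Lemma~\ref{moves}(2), transposing $x_i$ and $x_{i+1}$ preserves its class. When the left pointer reaches $p$, the right pointer reaches $y$, and undoing a left insertion gives a standard state. So $x_i$ and $x_{i+1}$ can be transposed. For $2i\geq k$, let $x_1,\dots,x_k$ directly precede $y$, and move the pointers backward.

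\smallskip
\emph{Step 4. If another vertex $p'$ has $b_{p'}=b_p=I$, some class contains standard states omitting each of $p$ and $p'$.}

Unless $r=I=2$, form a balanced cycle from the other vertices, with arm $(p,p')$. It has a leg, so some phase makes it mixed. Choose the shapes of $p$ and $p'$ to give rotation number $r$. Either bead can now be inserted. If $r=I=2$, take a spanning cycle $y,p,p',\dots$ with all $C=D$, where both pointers cross the edge $yp$ together. The left pointer visits both $p$ and $p'$ while the right pointer is in $y$, so either can be removed.

\smallskip
\emph{Step 5. The case $b_y=3$.}

The steps above finish the proof if $b_y\geq4$. They also do so if $Z$ is spanning, leaving two arrangements for $(9,-3^3)$ with $r=3$. Otherwise $b_y=b_p=3$ and $I=r\in\{1,3\}$. We must link $c=1$ with $c=2$.

Let $r=3$. All orders are $3$, and $n\geq4$ is even. In Step 4, put the origin before a bead of shape $(2,1)$, and take phase $1$ and $C_p=C_{p'}=1$. After inserting $p$ we must reverse the cycle to have $Q_1<Q_2$. So $(p,c=1)$ is linked with $(p',c=2)$ for all $p\neq p'$. For $n\geq6$ this connects everything. For $n=4$ it shows that relabeling acts transitively on the classes. The stabilizer of the class just constructed contains the $3$-cycles fixing $p$ and those fixing $p'$. So it has index at most two.

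Let $r=1$. All orders are $2$ or $3$, and $a$ is even. If $\mu=(6,-3^2)$, there are only the two values of $c$. Otherwise there is a cycle with $q=1$ omitting at most a vertex of order two. If $4\mid a$, take indices $a/2\pm1$. If $4\nmid a$, take $(a/2-2,a/2)$ when some vertex has order two, and $a/2\pm2$ when none does. By \eqref{origin}, the two edges at $p$ can be given imbalances $2$ and $4$ in either order, with the pointers off $p$. Lemma~\ref{absorb} gives two standard states whose arms traverse $p$ in opposite directions. They have $c=1$ and $c=2$.
\end{proof}

\subsection{The three special strata}

The next proposition completes the proof of Theorem~\ref{mainone} for $m=1$.

\begin{proposition}\label{sign}
In the last three cases of Theorem~\ref{mainone}, transposing two poles changes the non-hyperelliptic component.
\end{proposition}

\begin{proof}
Let $z$ be the zero and $p_i$ the poles. The rotation number is $3$ exactly when $\omega$ is a holomorphic differential times the cube of a function, that is, when $\sum p_i$ is linearly equivalent to $nz$.

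Let $n=2$ and $r=1$. There is a unique origin for which $p_1+p_2=0$ and $3z=0$, and $z\neq0$. Write the curve as $y^2=x^3+L^2$, with $L=\alpha x+\beta$ and $z=(0,\beta)$. If $p_1=(x_1,y_1)$, then $y_1\neq0$, and $\omega$ is a multiple of $(y-L)^2dx/(y(x-x_1)^3)$. Differentiation gives
\[\frac{d^2}{dx^2}\,\frac{(y-L)^2}{y}=\frac{3x^4}{4y^5}\bigl(y^2+(\alpha x+3\beta)^2\bigr).\]
As $x_1\neq0$, the residue vanishes exactly when $(\alpha x_1+3\beta)/y_1=\pm i$. This sign is independent of the coordinates and locally constant. It changes when the poles are exchanged.

Let $n\in\{3,4\}$ and $r=3$. Put $z$ at infinity on a curve $y^2=F(x)$, with $F$ cubic. As the surface is not hyperelliptic, we can write $\omega$ as a multiple of $dx/(y(P(x)+y)^3)$, where $R=P^2-F$ is monic of degree $n$. If $n=4$, take $P$ monic too. The roots $x_i=x(p_i)$ of $R$ are distinct.

The trace of this form on the $x$-line is $-2(4P^2-R)R^{-3}dx$. It has no residues, so it is exact. Its order at infinity shows that a primitive is a linear polynomial divided by $R^2$. After a unique translation of $x$, we get
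\[4P^2=(1+\kappa)R-2\kappa xR',\]
with $\kappa=1/5$ for $n=3$ and $\kappa=-3/7$ for $n=4$. If $R(0)=0$, this forces $P(0)=0$ and then $R'(0)=0$, which is impossible. So $4P(0)^2=(1+\kappa)R(0)$ and $4P(x_i)^2=-2\kappa x_iR'(x_i)$ are nonzero. Taking the product over $i$, we see that
\[\varphi=P(0)\prod_{i<j}(x_i-x_j)\Big/\prod_iP(x_i)\]
has constant nonzero square. The remaining rescalings of the coordinates preserve $\varphi$. So $\varphi$ is locally constant, and a transposition changes its sign.
\end{proof}

\section{Genus one multiple-zero strata}\label{s:many}

By Corollary~\ref{merge}, every asymmetric class is $X^\mu$ for a state $X$. If $X$ has rotation number $R$, then $X^\mu$ has rotation number $\gcd(R,a_1,\dots,a_m)$.

Write $X\approx_kX'$ if $X$ and $X'$ become equivalent when the face is split into faces of orders $k$ and $a-k$. If $k$ is one of the $a_i$, this implies $X^\mu\sim X'^\mu$.

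\subsection{Shifting the phase}

\begin{lemma}\label{shift}
Let $X(s)$ be the state with a given cycle $Z$, a given arm $W$ and phase $s$.
\begin{enumerate}
\item If $k<\max(Q_1,Q_2)$, then $X(s)\approx_kX(s+k)$.
\item If $W$ has a single bead, of order two, then $X(s)\approx_kX(s+2k-a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say $k<Q_1$. Attach the splitting edge to the left side of $Z$, away from the pointer. This shortens that side to length $Q_1-k$. Sliding $W$ once around it moves the right pointer by $Q_1-k$.

(2) Attach the splitting edge $f$ from the left side of $Z$ to the right side, with phase $s_f$. The face ahead of $W$ and behind $f$ has order $s_f-s+1$. So $X(s_f-k+1)$ and $X(s_f-(a-k)+1)$ both split to a diagram $(Z+f)+W$. These two diagrams differ by sliding the palindromic ear $W$.
\end{proof}

Suppose that $X$ is symmetric, $Z$ omits at most a vertex of order two, and $0<k<a/2$. Put $Q=Q_1=Q_2$. We can shift the phase by $h=k$ if $k<Q$. Otherwise $k=Q=a/2-1$, and we can shift it by $h=2$. Thus $0<h<Q$ if $Z$ is spanning or $Q\geq3$.

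\begin{lemma}\label{desym}
Let $X$ be a symmetric state with a vertex of order at least $3$, and let $0<k<a/2$. Then $X\approx_kX'$ for some asymmetric $X'$.
\end{lemma}

\begin{proof}
Suppose that $X$ is full and fixes a vertex $p$ of order $b\geq4$. Apply the proof of Lemma~\ref{cut} to the splitting edge, with $\delta=2k+1$, and delete the removable edge it provides. In the new state, $p$ is the only bead of an arm, and $C_p$ is $b/2-k$ or $1$. This arm is not palindromic.

Otherwise Lemma~\ref{slot} gives a cycle $Z$ as above, with $0<h<Q$, containing a bead $x$ of order at least $3$. Suppose that the shifted state is symmetric. The product of the two reflections is a rotation by $h$, so the sequence of shapes is invariant under a shift by $th/Q$ beads, where $t$ is the number of beads. One of the reflections moves $x$. In the corresponding state, make a transfer between $x$ and its image. Exactly one $C_i$ increases, which destroys the invariance. Shifting this state by $h$ gives $X'$.
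\end{proof}

\begin{lemma}\label{doubles}
Let all $b_j=2$, so that a class is given by its profile $\cP\in S_n$. Let $0<k<n$. Profiles with the same number of fixed poles are related by $\approx_k$. If $k$ is odd, all profiles are.
\end{lemma}

\begin{proof}
Let $\cP$ fix $f$ poles, and let $G\subset S_n$ be the stabilizer of the split class under relabeling. We show that $G=S_n$. By Section~\ref{s:hyp}, $G$ contains the centralizer of $\cP$. This settles $n=2$ and $n=f=3$.

Otherwise take a state in which $Z$ is spanning if $f\leq1$, and omits a fixed pole $p$ if $f\geq2$. Shifting by $h$ gives a profile $\cP'$ that differs from $\cP$ at every bead of $Z$. Its centralizer also lies in $G$.

Put $i$ and $j$ in one \emph{block} if $(i\,j)\in G$. For either profile, each pair lies in a block, and so does the set of fixed poles. A block that strictly contains a $\cP$-pair contains all $\cP$-pairs, because $G$ permutes these pairs arbitrarily. We check that there is only one block.
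\begin{itemize}
\item If $f=0$, some $\cP'$-pair meets two $\cP$-pairs.
\item If $f=1$ or $2$, then $\cP$ fixes exactly one bead $j$ of $Z$, and $\cP'(j)$ lies in a $\cP$-pair.
\item If $f=3$, either $\cP'$ fixes only $p$ and the previous case applies to it, or it fixes both $p$ and a member of a $\cP$-pair.
\end{itemize}

Finally, $f$ has only two possible values for given $n$. If $k$ is odd, take $Z$ with $n$ or $n-1$ beads, whichever is even. Shifting by $k$ changes $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainone}}

Let $m\geq2$. If $m=2$ and $a_1=a_2$, then $X^\mu$ is symmetric exactly when $X$ is. Otherwise $X^\mu$ is always asymmetric, and some $a_i<a/2$.

Suppose that all $b_j=2$. The stratum $(n,n,-2^n)$ has no asymmetric class. In the other strata, choose $k=a_i<n$, odd if some $a_i$ is odd. If $k$ is odd, Lemma~\ref{doubles} leaves one class. If all $a_i$ are even, it leaves at most two. Both rotation numbers occur, by \eqref{rot} applied to a cycle with an even number of beads.

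Suppose that some $b_j\geq3$. By Lemma~\ref{desym}, an asymmetric class is $X^\mu$ with $X$ asymmetric. Choose such an $X$ with least rotation number $R$. We claim that $R$ divides every $a_i$.

Suppose that $R\nmid a_i$. Outside the cases \eqref{two}, Section~\ref{s:one} lets us give $X$ an unbalanced spanning cycle. Lemma~\ref{shift}(1), applied to $\min(a_i,a-a_i)$, shifts its phase by any multiple of $a_i$. By \eqref{rot} and the Chinese remainder theorem, some shift lowers $R$ to $\gcd(R,a_i)$.

In the cases \eqref{two}, we have $a_i\neq a/2$, and we shift any spanning cycle by $a_i$. This lowers $R$ to $1$. The result is asymmetric, since a reflection would fix an edge in the first case and the bead of order $4$ in the second, forcing $R\mid s$. This proves the claim, so $R=r$.

Existence and uniqueness now follow from Section~\ref{s:one}, except when there are two classes $X$. These are exchanged by any transposition of poles. So it suffices to show that a transposition preserves one of the classes $X^\mu$.

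Let $X_0$ be the symmetric state of type $(6,-3^2)$. Its class is invariant under the transposition, and its rotation number is $3$. Suppose that $n=2$ and $r=1$. If some $a_i=2$, shifting $X_0$ by $2$ gives an asymmetric $X$ with $X^\mu\sim X_0^\mu$. Otherwise some $a_i$ is odd. On the spanning cycle with indices $(2,4)$, the shift by $a_i$ has the same effect as the transposition.

Suppose that $n\in\{3,4\}$ and $r=3$. Some $a_i=k$ is $3$ or $6$, with $k\leq a/2$. Let $N$ be the cycle made of $n-2$ beads of shape $(1,2)$ and a bead $v$ of order $8$ with $C_v=k+3-n$. Then $N\circ X_0$ has faces of orders $k$ and $a-k$. It is asymmetric by (S2), has rotation number $3$, and its class is invariant under a transposition. So the two classes $X$ are related by $\approx_k$. \qed

\section{Higher genus strata}\label{s:high}

\subsection{Removing a handle}

For a proper divisor $\rho$ of $a$, let $Y_\rho$ be the following one-face diagram. It has one vertex, of order $a$, and two crossing loops. Their tails lie in one sector and their heads in another, $2\rho-1$ rays away. Both loops have indices $(\rho,a-\rho)$. By Sections~\ref{s:hyp} and~\ref{s:one}, every one-vertex state of rotation number $\rho$ is equivalent to $Y_\rho$. It is symmetric exactly when $\rho=a/2$.

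The face of $Y_\rho\circ X$ is the face of $X$ with two extra steps at each of two corners, which we call the \emph{feet}. By sliding, the feet can be any two corners at distance $2\rho-1$. If the two passages along an edge of $X$ separate the feet, both indices of that edge increase by $1$. Otherwise the index on the side of the feet increases by $2$.

\begin{lemma}\label{unbubble}
Let $\Gamma=\Delta+e$ have one face and genus at least two, where $e$ is an edge and $\Delta$ is not full. Then $\Gamma\sim Y_\rho\circ X$, where $\rho$ divides both indices of $e$. If $e$ is unbalanced, then $\Delta$ is automatically not full, and $\rho<a/2$.
\end{lemma}

\begin{proof}
If $e$ has indices $Q,Q'$, the faces of $\Delta$ have orders $Q-1$ and $Q'-1$. By Proposition~\ref{rem}, we may assume that $\Delta=X+f$ with $f$ a splitting edge. Collapsing $X$ in $\Gamma$ leaves a one-vertex state in which the cycle $f$ has indices $Q,Q'$.
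\end{proof}

\begin{proposition}\label{handle}
An asymmetric one-face diagram $\Gamma$ of genus $g\geq2$ is equivalent to $Y_\rho\circ X$ with $\rho\leq2$ and $\rho<a/2$.
\end{proposition}

\begin{proof}
We use induction on $g$. We first arrange that $\rho<a/2$. By Lemma~\ref{unbubble}, it suffices to find an unbalanced removable edge. Write $\Gamma=\Delta+e$, using Proposition~\ref{rem}.

If $\Delta$ is full, Lemma~\ref{slot} gives $\Gamma\sim Y\circ X$, where $X$ is symmetric and the state $Y$ has two vertices $v,p$. If $Y$ is asymmetric, it has an unbalanced spanning cycle by Section~\ref{s:one}, as required. Otherwise its symmetry exchanges $v$ and $p$, by (S2). A transfer then makes $C_v\neq D_v$, and the new $\Delta$ is asymmetric.

So we may assume that $\Gamma=Y_\rho\circ X$. If $\rho=a/2$, then $X$ is asymmetric and the feet are antipodal. The shorter side of an unbalanced edge of $X$ contains at most one foot, so that edge stays unbalanced in $\Gamma$. By induction or Lemma~\ref{long}, we may assume that $X$ has an unbalanced removable edge, or is a state with a long cycle omitting a vertex $p$.

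In the latter case the arm is $(e_1,p,e_2)$, with $e_1$ unbalanced and $e_2$ balanced. Put a foot in an incoming corner on the left of $p$. The antipodal corner lies on the right side of the cycle, because $e_2$ is balanced. So $e_1$ is removable by (E1).

Now let $\Gamma=Y_\rho\circ X$ with $3\leq\rho<a/2$. If $g\geq3$, write $X\sim X_1\circ X_2$ with $X_1$ of genus one, and apply the genus two case to $Y_\rho\circ X_1$.

Let $g=2$. One loop of $Y_\rho$ splits off a face of order $\rho-1$ from $X$. By Lemma~\ref{desym}, after replacing $\rho$ by a divisor, we may assume that $X$ is not full or that all $b_j=2$. In each of the following cases we find an unbalanced removable edge whose indices have greatest common divisor at most $2$. Lemma~\ref{unbubble} then finishes the proof.

If $X$ is not full, it has a removable edge with indices $(Q,Q+K)$, where $K\in\{0,r,2r\}$ and the rotation number $r$ divides $Q$. This follows from Lemma~\ref{slot} or Proposition~\ref{reduce}. If $K>0$, let the edge separate the feet, using (E2). Its indices become $(Q+1,Q+1+K)$, and $Q+1$ is prime to $r$. If $K=0$, put both feet on one side, which gives $(Q,Q+2)$.

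If $X$ is full and all $b_j=2$, Lemma~\ref{cut} makes an edge at a fixed pole removable, with the feet on opposite sides. That edge has imbalance $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainhigh}}

We use induction on $g$, and begin with $m=1$. Fix a one-face diagram $X_0$ of genus $g-1$ with the given poles. Such diagrams exist for any poles: start with a cycle and add edges that alternately join and split.

If $a=4$, then $\mu=(4,-2)$ and the class of $X_0$ is unique. By Proposition~\ref{handle}, the only asymmetric class is $Y_1\circ X_0$.

Let $a>4$. For $\rho\leq2$, the state $Y_\rho$ is equivalent to one with a loop of indices $(2,a-2)$. So every asymmetric class contains a diagram $\Delta+e$, where $\Delta$ has genus $g-1$ and faces of orders $1$ and $a-3$. All such $\Delta$ are equivalent, by Section~\ref{s:many} or by induction, so we may choose $\Delta$ freely. Choosing it to be a splitting of $X_0$ shows that the only asymmetric classes are $Y_1\circ X_0$ and, if $a$ is even, $Y_2\circ X_0$. Both are asymmetric by (S2).

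Suppose that $a$ is even and some $b_j$ is odd. Choose instead $\Delta=N\circ X_1$, where $N$ is the cycle with shapes $(1,b_j-1)$ and $(1,a-b_j-1)$, and $X_1$ is a fixed diagram containing the other poles. Then $\Delta+e=Y\circ X_1$, where the state $Y$ contains $N$. So $Y$ is asymmetric of rotation number $1$. It has a vertex of order at least $4$, so its class is unique by Proposition~\ref{unique}. Hence there is one asymmetric class.

Suppose that all $b_j$ are even. A symplectic basis for $X_0$ extends to one for $Y_\rho\circ X_0$ by the curves dual to the two loops. These add $(\rho+1)^2$ to the spin parity. So the two classes have different parities and give two components.

Now let $m\geq2$. By Corollary~\ref{merge}, an asymmetric class is $X^\mu$ for some one-face $X$. If $X$ is symmetric, then some $a_i<a/2$. Write $X\sim Y\circ X_1$ with $Y$ a state, which has a vertex of order at least $4$. Applying Lemma~\ref{desym} to $Y$ replaces $X$ by an asymmetric diagram.

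So the asymmetric classes are exactly the splittings of the one or two classes found above. If all entries of $\mu$ are even, splitting preserves the spin parity, and two classes remain distinct. If some $a_i$ is odd, then $Y_1^\mu\sim Y_2^\mu$ by Section~\ref{s:many}, and they become one. \qed

\begin{thebibliography}{9}

\bibitem{Bo} C. Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. \textbf{90} (2015), 255--286.

\bibitem{GT} Q. Gendron and G. Tahar, \emph{Isoresidual fibration and resonance arrangements}, arXiv:2007.14872.

\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{Lee} M. Lee, \emph{Connected components of strata of residueless meromorphic differentials}, arXiv:2310.07775.

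\bibitem{LT} M. Lee and G. Tahar, \emph{One-dimensional strata of residueless meromorphic differentials}, arXiv:2310.13128.

\bibitem{LW} M. Lee and Y. M. Wong, \emph{Connected components of generalized strata of meromorphic differentials with residue conditions}, arXiv:2504.20165.

\end{thebibliography}

\end{document}
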